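\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{letterthm}{Theorem}
\renewcommand{\theletterthm}{\Alph{letterthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\renewcommand{\mod}{\operatorname{mod}}
\newcommand{\smod}{\operatorname{\underline{mod}}}
\newcommand{\sAus}{\operatorname{\underline{Aus}}}
\newcommand{\sHom}{\operatorname{\underline{Hom}}}
\newcommand{\sEnd}{\operatorname{\underline{End}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\add}{add}
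\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\tp}{top}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\pdim}{pdim}
\DeclareMathOperator{\idim}{idim}
\DeclareMathOperator{\gldim}{gldim}
\DeclareMathOperator{\findim}{findim}
\DeclareMathOperator{\gordim}{Gordim}
\DeclareMathOperator{\fingordim}{finGordim}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\J}{\mathcal J}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\sF}{\underline{\mathcal F}}
\newcommand{\Dsg}{D_{\mathrm{sg}}}

\begin{document}

\title[Finitistic dimensions of stable Auslander algebras]{Finitistic dimensions for stable Auslander algebras of representation-finite algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be any representation-finite algebra. We prove that its stable Auslander algebra $\sAus(A)$ has finite finitistic dimension on both sides. Hence $\sAus(A)$ satisfies the Gorenstein Symmetry Conjecture, which Giatagantzidis, Hartung, Jain, Marczinzik, Rubey and Schmitz proved for Nakayama algebras and asked about in general. We also characterize when $\sAus(A)$ is Iwanaga--Gorenstein. For Nakayama algebras of infinite global dimension, we extend their formula for the finitistic Gorenstein dimension of $\sAus(A)$ to an exact formula for its finitistic dimension. Examples show that no bound in terms of $\findim A$ holds beyond Nakayama algebras. The main tool is a two-term resolution of every module over an Auslander algebra by radical quotients of projective modules.
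\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $A$ be a finite-dimensional algebra of finite representation type and $X$ an additive generator of $\mod A$. The Auslander algebra $\End_A(X)$ always has global dimension at most two. Its quotient $\sAus(A)=\sEnd_A(X)$, the \emph{stable Auslander algebra}, is much harder to control. Auslander and Reiten \cite{AR74} bounded its global dimension by $3\gldim A-1$. Matsui and Takahashi \cite{MT} bounded its Gorenstein dimension by $3\gordim A$ when $A$ is Iwanaga--Gorenstein.

Giatagantzidis, Hartung, Jain, Marczinzik, Rubey and Schmitz \cite{GHJMRS} recently treated Nakayama algebras without these hypotheses. They introduced the \emph{finitistic Gorenstein dimension} $\fingordim$, the supremum of the finite injective dimensions of projective modules. For a Nakayama algebra $A$ with $\gldim A=\infty$ they proved
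\begin{equation}\label{eq:old}
\fingordim\sAus(A)=\begin{cases}3\findim A,&\text{if $\findim A$ is even,}\\ 3\findim A+1,&\text{if $\findim A$ is odd.}\end{cases}
\end{equation}
They also verified the Gorenstein Symmetry Conjecture for stable Auslander algebras of Nakayama algebras, and asked which of their results survive for arbitrary representation-finite algebras.

Our first main result requires nothing beyond finite representation type. It bounds the finite homological dimensions of all finitely generated $\sAus(A)$-modules, and not only those of the projective or injective ones.

\begin{letterthm}\label{thmA}
Let $B$ be the Auslander algebra of a representation-finite algebra $A$, and let $\Lambda=B/BeB$ for an idempotent $e\in B$; for instance, $\Lambda=\sAus(A)$. If $\ell$ is the Loewy length of $\Lambda$, then
\[
\gldim\End_\Lambda\Bigl(\,\bigoplus_{n=1}^{\ell}\Lambda/\rad^n\Lambda\Bigr)\le3 .
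\]
Consequently $\findim\Lambda$ and $\findim\Lambda^\op$ are finite. Moreover, $\sEnd_A(M)$ has finite finitistic dimension on both sides for every $M\in\mod A$.
\end{letterthm}

The bound $3$ is optimal (Remark~\ref{rem:optimal}). The analogous finiteness for the ordinary endomorphism algebras $\End_A(M)$ is known \cite{IT05,Wei}. It rests on the fact that they are Morita equivalent to corners of $B$, which does not apply to quotients of $B$.

Theorem~\ref{thmA} leads to an affirmative answer to \cite[Question 5.5]{GHJMRS}. It comes with a general criterion in place of the combinatorial one in \cite[Theorem 4.20]{GHJMRS}. Call a morphism $g$ \emph{regular} if $g=gg'g$ for some $g'$.

\begin{letterthm}\label{thmB}
For every representation-finite algebra $A$,
\[
\gordim\sAus(A)=\gordim\sAus(A)^\op .
\]
This dimension is finite if and only if every morphism in the singularity category $\Dsg(A)$ whose source is an injective $A$-module is regular.
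\end{letterthm}

For Nakayama algebras we determine the finitistic dimension exactly.

\begin{letterthm}\label{thmC}
Let $A$ be a Nakayama algebra with $\gldim A=\infty$, and let $w\ge2$ be the number of components of its resolution forest. Then
\[
\findim\sAus(A)=\begin{cases}
3\findim A,&\text{if $\findim A$ is even,}\\
3\findim A+1,&\text{if $\findim A$ is odd and $w=2$,}\\
3\findim A+2,&\text{if $\findim A$ is odd and $w\ge3$.}
\end{cases}
\]
\end{letterthm}

Thus the value \eqref{eq:old} equals the finitistic dimension in the first two cases and is one less in the third. This explains the gap found by computer in \cite[Example 4.11]{GHJMRS}, where $\findim A=1$, $w=3$ and $\findim\sAus(A)=5$.

Two features of the Nakayama case do not generalize. There are representation-finite algebras with $\findim A=\findim A^\op=0$ for which $\fingordim\sAus(A)$ is finite and arbitrarily large. There are others for which $\fingordim\sAus(A)$ and $\fingordim\sAus(A)^\op$ are arbitrarily far apart. So the bound by $\findim A$ suggested in \cite[Question 5.6]{GHJMRS} does not exist, and the symmetry considered in \cite[Question 5.3]{GHJMRS} can fail.

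A counterexample to the Finitistic Dimension Conjecture has been announced in \cite{OAI}. Gorenstein symmetry fails for noetherian rings \cite{Shaul}. For Artin algebras a proof was announced in the preprint \cite{Li}, but the later paper \cite{GHJMRS} lists the conjecture as open. We use none of these claims.

The module in Theorem~\ref{thmA} is due to Auslander \cite{Aus}, who showed that its endomorphism algebra has finite global dimension over any Artin algebra; see also \cite{DR,Con}. What is new is the uniform bound $3$ for the algebras $B/BeB$. Its proof uses the radical layers theorem of Igusa and Todorov \cite{IT84}, and their theorem in \cite{IT05} then gives the finiteness statements. Generators whose endomorphism algebras have global dimension at most three were known for preprojective algebras of Dynkin type \cite{GLS} and for $2$-Nakayama algebras \cite{JK}, through cluster tilting. These two cases suggested Theorem~\ref{thmA}.

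Section~\ref{sec:prelim} collects preliminaries. Section~\ref{sec:res} constructs the two-term resolutions, and Section~\ref{sec:proofs} proves Theorems~\ref{thmA}, \ref{thmB} and~\ref{thmC}. Section~\ref{sec:examples} contains the two families of examples and an open question.

\section{Preliminaries}\label{sec:prelim}

Algebras are finite-dimensional over an arbitrary field $K$, and modules are finitely generated right modules. We write $\Omega$ for syzygies and $\Sigma$ for cosyzygies. For almost split sequences we refer to \cite{ARS}.

\subsection{Homological dimensions}

For an algebra $\Lambda$, the finitistic dimension $\findim\Lambda$ is the supremum of the finite projective dimensions of $\Lambda$-modules, and $\gordim\Lambda=\idim\Lambda_\Lambda$. By duality, $\gordim\Lambda^\op$ is the largest projective dimension of an injective $\Lambda$-module, and $\fingordim\Lambda^\op$ is the largest finite one. If $\gordim\Lambda$ and $\gordim\Lambda^\op$ are both finite, then they are equal \cite{Za}, and $\Lambda$ is called \emph{Iwanaga--Gorenstein}.

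\begin{theorem}[Igusa--Todorov \cite{IT05}]\label{thm:IT}
If $R$ is an Artin algebra with $\gldim R\le3$ and $\varepsilon\in R$ is an idempotent, then $\findim\varepsilon R\varepsilon<\infty$.
\end{theorem}

\subsection{Modules over stable Auslander algebras}

Let $A$ be representation-finite and $\Gamma=\sAus(A)$. Then $\Gamma^\op$ is Morita equivalent to $\sAus(A^\op)$, via the transpose. We identify $\Gamma$-modules with finitely presented contravariant functors on $\smod A$.

Every $\Gamma$-module $F$ is the cokernel of $\sHom_A(-,g)$ for some exact sequence
\begin{equation}\label{eq:ses}
0\to L\to M\xrightarrow{g}N\to0
\end{equation}
in $\mod A$. We say that $F$ \emph{comes from} this sequence. A projective resolution of $F$ is obtained by applying the Yoneda functor to
\begin{equation}\label{eq:res}
\cdots\to\Omega L\xrightarrow{d_5}\Omega M\xrightarrow{d_4}\Omega N\xrightarrow{d_3}L\xrightarrow{d_2}M\xrightarrow{d_1}N,
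\qquad d_{j+3}=\pm\Omega d_j .
\end{equation}
The injective $\Gamma$-modules are the functors $\Ext^1_A(-,L)$, and they come from the sequences \eqref{eq:ses} with $M$ injective. These facts go back to \cite{AR74}; see also \cite[Section 2]{MT}.

Additive functors preserve regular morphisms, and a direct sum of morphisms is regular if and only if each summand is. In a Krull--Schmidt category, every morphism is the direct sum of an isomorphism and a radical morphism, and it is regular if and only if the radical summand is zero. In particular, a regular morphism with indecomposable source is zero or a split monomorphism.

\begin{lemma}\label{lem:pd}
Let $F$ come from \eqref{eq:ses} and let $j\ge0$.
\begin{enumerate}
\item $\pdim F\le j$ if and only if $d_{j+1}$ is regular in $\smod A$.
\item $\pdim F<\infty$ if and only if $g$ is regular in $\Dsg(A)$.
\end{enumerate}
\end{lemma}

\begin{proof}
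A map between projective modules has projective cokernel if and only if it is regular. The cokernel of $\sHom_A(-,d_{j+1})$ is a $j$-th syzygy of $F$, which gives (1). Hence $\pdim F<\infty$ if and only if $\Omega^mg$ is regular for some $m$. Now (2) follows from the formula $\Hom_{\Dsg(A)}(M,N)=\varinjlim_m\sHom_A(\Omega^mM,\Omega^mN)$ of \cite{KV}.
\end{proof}

\subsection{Nakayama algebras}\label{subsec:nak}

As in \cite{GHJMRS}, Nakayama algebras are connected bound quiver algebras with vertices $0,\dots,n-1$. Extend the Kupisch series $(c_i)$ periodically to $\Z$ and put $\gamma x=x+c_x$. The function $\gamma$ is weakly increasing and commutes with translation by $n$. The \emph{resolution forest} has vertex set $\Z$ and arrows $x\to\gamma x$. It has as many components as the coresolution forest \cite[Corollary 4.26]{GHJMRS}.

For $x\le y\le\gamma x$, let $[x,y)$ be the uniserial module with composition factors $S_x,\dots,S_{y-1}$ from top to socle. It is zero in $\smod A$ exactly when $y=x$ or $y=\gamma x$. In $\smod A$ we have $\Omega[x,y)=[y,\gamma x)$, and so
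\begin{equation}\label{eq:syz}
\Omega^{2m}[x,y)=[\gamma^mx,\gamma^my),\qquad\Omega^{2m+1}[x,y)=[\gamma^my,\gamma^{m+1}x).
\end{equation}

\begin{lemma}\label{lem:basis}
The space $\sHom_A([a,b),[x,y))$ has a basis of maps $\varphi_r$ with image $[a+r,y)$, indexed by the $r\in n\Z$ such that
\[
x\le a+r<y\le b+r<\gamma x .
\]
Moreover, $\Omega\varphi_r$ is the basis element $\varphi_r\colon[b,\gamma a)\to[y,\gamma x)$ if $\gamma(a+r)<\gamma y$, and is zero otherwise.
\end{lemma}

\begin{proof}
The maps $\varphi_r$ with $x\le a+r<y\le b+r$ form a basis of the space of all homomorphisms. Apply this also to the target $[x,\gamma x)$, the projective cover of $[x,y)$. It follows that the maps factoring through a projective are spanned by the $\varphi_r$ with $\gamma x\le b+r$. For the last claim, lift $\varphi_r$ to the projective covers and restrict to the kernels.
\end{proof}

\section{Resolutions via socle filtrations}\label{sec:res}

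Throughout this section $B$ is the Auslander algebra of $A$, and $B$-modules are viewed as contravariant functors on $\mod A$. For $m\in F(Y)$ and $f\colon Y'\to Y$ we write $mf$ for $F(f)(m)$. Let $\J$ be the radical of the category $\mod A$. It is nilpotent, and $F\J$ is the radical of $F$. For $a\le0$, we let $\J^a$ be the ideal of all morphisms.

\subsection{Filtered modules}

\begin{definition}
A \emph{filtration} of a $B$-module $F$ is an increasing chain of submodules $(F_k)_{k\in\Z}$ with union $F$ such that $F_k=0$ for $k\le0$ and $F_k\J\subseteq F_{k-1}$ for all $k$. Its \emph{tops} are the semisimple modules
\[
\tp_kF=F_k/(F_{k-1}+F_{k+1}\J).
\]
A morphism $F\to F'$ is \emph{filtered} if it maps each $F_k$ into $F'_k$.
\end{definition}

One example is the socle filtration $F_k=\soc^kF$, consisting of the elements killed by $\J^k$. For another, let $N$ be an indecomposable $A$-module and $n\ge1$, and put
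\[
V(N,n)=\Hom_A(-,N)/\J^n(-,N),\qquad V(N,n)_k=\J^{n-k}(-,N)/\J^n(-,N)
\]
for $k\ge0$. The module $\tp_nV(N,n)$ is simple and the other tops vanish. Filtered morphisms $V(N,n)\to F$ correspond to elements of $F_n(N)$. We call finite direct sums of the filtered modules $V(N,n)$ \emph{free}.

\begin{lemma}\label{lem:cover}
Let $F$ be a filtered module.
\begin{enumerate}
\item Let $F'$ be a submodule with a filtration such that $F'_k\subseteq F_k$ and $F_k=F'_k+F_{k-1}+F_{k+1}\J$ for all $k$. Then $F'_k=F_k$ for all $k$. In particular, $F=0$ if all tops of $F$ vanish.
\item There is a filtered morphism $W\to F$, with $W$ free, that is bijective on all tops. It maps $W_k$ onto $F_k$ for every $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Induction on $r$ gives $F_k=F'_k+\sum_{j=0}^rF_{k-r+2j}\J^j$. If $\J^t=0$ and $r\ge k+2t$, then every term of the sum is zero.

(2) Only finitely many tops are nonzero. Decompose each $\tp_kF$ into simple modules, and lift a generator of each summand to an element of some $F_k(N)$ with $N$ indecomposable. These elements define $W\to F$. Apply (1) to the images of the $W_k$.
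\end{proof}

We call a morphism as in (2) a \emph{cover} of $F$.

\subsection{Radical layers}

For an indecomposable $A$-module $Y$, consider the exact sequence
\begin{equation}\label{eq:ar}
Y\xrightarrow{u}E\xrightarrow{v}Z\to0
\end{equation}
in which $u$ is minimal left almost split. If $Y$ is injective, then $Z=0$. Otherwise \eqref{eq:ar} is an almost split sequence. In both cases $u$ and $v$ lie in $\J$, every radical morphism starting in $Y$ factors through $u$, and every radical morphism ending in $Z$ factors through $v$.

\begin{theorem}[Igusa--Todorov \cite{IT84}; see also \cite{Iy}]\label{thm:layers}
If \eqref{eq:ar} is an almost split sequence, then for every $A$-module $N$ and every $a\ge0$, composition with $v$ and $u$ gives an exact sequence
\[
0\to\frac{\J^{a-1}(Z,N)}{\J^{a}(Z,N)}\to\frac{\J^{a}(E,N)}{\J^{a+1}(E,N)}\to\frac{\J^{a+1}(Y,N)}{\J^{a+2}(Y,N)}\to0 .
\]
\end{theorem}

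\begin{lemma}\label{lem:free}
Let $W$ be free, $k\ge1$ and $m\in W_{k+1}(E)$. If $mu\in W_{k-1}(Y)$, then $m\in W_{k+2}(Z)v+W_k(E)$.
\end{lemma}

\begin{proof}
We may take $W=V(N,n)$. If $n\le k$, then $W_k=W$ and there is nothing to prove. Otherwise put $a=n-k-1\ge0$. Then $m$ is represented by some $f\in\J^a(E,N)$ with $fu\in\J^{a+2}(Y,N)$, and we must show that
\[
f\in\J^{a-1}(Z,N)v+\J^{a+1}(E,N).
\]
If $Y$ is not injective, this is Theorem~\ref{thm:layers}. If $Y$ is injective, write $fu=f'u$ with $f'\in\J^{a+1}(E,N)$. Since $u$ is surjective, $f=f'$.
\end{proof}

\subsection{Two-term resolutions}

The next proposition is the heart of the paper. A relation among the relations of $F$ involves the map $v$ in \eqref{eq:ar}. The point is that $v$ also detects the socle filtration, and this allows such a relation to be removed.

\begin{proposition}\label{prop:two}
Let $F$ be a $B$-module with its socle filtration, and let $\pi\colon W\to F$ be a cover. Then $\ker\pi$ is isomorphic to a direct sum of modules $V(N,n)$.
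\end{proposition}

\begin{proof}
Filter $G=\ker\pi$ by $G_k=G\cap W_k$ and choose a cover $\rho\colon W'\to G$. Filter $H=\ker\rho$ by $H_k=H\cap W'_k$. By Lemma~\ref{lem:cover}(1), it suffices to show that $\tp_kH=0$ for all $k\ge1$.

Let $Y$ be indecomposable and $h\in H_k(Y)$, and take $u$ and $v$ as in \eqref{eq:ar}. Since $\rho$ is injective on $\tp_k$, the element $h$ lies in $W'_{k-1}+W'_{k+1}\J$. Radical morphisms starting in $Y$ factor through $u$, so
\[
h=h'+qu,\qquad h'\in W'_{k-1}(Y),\quad q\in W'_{k+1}(E).
\]
Then $\rho(q)\in W_{k+1}(E)$ and $\rho(q)u=-\rho(h')\in W_{k-1}(Y)$. Lemma~\ref{lem:free} gives
\begin{equation}\label{eq:pr}
\rho(q)=pv+r,\qquad p\in W_{k+2}(Z),\quad r\in W_k(E).
\end{equation}

We claim that $p$ and $r$ can be chosen in $G$. Applying $\pi$ to \eqref{eq:pr} yields $\pi(p)v=-\pi(r)\in F_k(E)$. Every radical morphism ending in $Z$ factors through $v$, so $\pi(p)\J\subseteq F_k=\soc^kF$. Therefore $\pi(p)\in F_{k+1}(Z)$. Choose $p_1\in W_{k+1}(Z)$ with $\pi(p_1)=\pi(p)$. Since $p_1v\in W_k(E)$, we may replace $p$ by $p-p_1$ and $r$ by $r+p_1v$ in \eqref{eq:pr}. Now $p\in G_{k+2}(Z)$, and hence $r=\rho(q)-pv\in G_k(E)$. This proves the claim.

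Lift $p$ and $r$ to $\tilde p\in W'_{k+2}(Z)$ and $\tilde r\in W'_k(E)$. Then $m=q-\tilde pv-\tilde r$ belongs to $H_{k+1}(E)$. As $vu=0$, we obtain
\[
h-mu=h'+\tilde ru\in W'_{k-1}(Y)\cap H(Y)=H_{k-1}(Y).
\]
Thus $h\in H_{k-1}+H_{k+1}\J$, as required.
\end{proof}

\section{Proofs of main results}\label{sec:proofs}

\subsection{Finiteness of the finitistic dimension}

\begin{proof}[Proof of Theorem~\ref{thmA}]
Put $I=BeB$, $V=\bigoplus_{n=1}^\ell\Lambda/\rad^n\Lambda$ and $R=\End_\Lambda(V)$. Let $F$ be a $\Lambda$-module. Viewing it as a $B$-module, Proposition~\ref{prop:two} gives an exact sequence
\[
0\to W'\to W\xrightarrow{\pi}F\to0
\]
with $W$ and $W'$ free and $\pi(W_n)=\soc^nF$ for all $n$. Since $I=I^2$ and $FI=0$, we have $F\otimes_BI=0$. Hence $\Tor_1^B(F,\Lambda)=0$, and the sequence
\begin{equation}\label{eq:two}
0\to W'/W'I\to W/WI\to F\to0
\end{equation}
is exact. Its first two terms lie in $\add V$, because $(B/\rad^nB)\otimes_B\Lambda=\Lambda/\rad^n\Lambda$.

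A morphism $\Lambda/\rad^n\Lambda\to F$ is the same as an element of $\soc^nF$. Such an element lifts to $W_n$, and $W_n$ is killed by $\rad^nB$. So \eqref{eq:two} remains exact under $\Hom_\Lambda(V,-)$, and $\pdim_R\Hom_\Lambda(V,F)\le1$. Every $R$-module has a second syzygy of the form $\Hom_\Lambda(V,F)$, where $F$ is the kernel of a morphism in $\add V$. Therefore $\gldim R\le3$.

Since $\Lambda$ is a direct summand of $V$, it is a corner $\varepsilon R\varepsilon$ of $R$. Theorem~\ref{thm:IT}, applied to $R$ and to $R^\op$, shows that $\findim\Lambda$ and $\findim\Lambda^\op$ are finite. Finally, let $e$ be the projection of $X$ onto its largest projective summand. Then $\Lambda=\sAus(A)$, and $\sEnd_A(M)$ is Morita equivalent to a corner of $\Lambda$, hence of $R$. The same argument applies to it.
\end{proof}

\begin{remark}\label{rem:optimal}
No generator can achieve a bound smaller than $3$ in general. If $V$ is a generator with $\gldim\End_\Lambda(V)\le2$, then $\add V$ contains all second syzygies. This is impossible when $\Lambda$ is self-injective and representation-infinite. An example is $\sAus(K[x]/(x^6))$, the preprojective algebra of type $\mathbb A_5$.
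\end{remark}

\subsection{Gorenstein symmetry conjecture}

We need one observation about regular morphisms.

\begin{lemma}\label{lem:cone}
Let $Y\xrightarrow{a}Z\xrightarrow{c}C\to Y[1]$ be a triangle in a triangulated category, with $a$ regular, and let $b\colon Y'\to Z$. Then $(a,b)\colon Y\oplus Y'\to Z$ is regular if and only if $cb$ is regular.
\end{lemma}

\begin{proof}
If $a=aa'a$, then $1-aa'=c'c$ for some $c'$, and so $c=cc'c$ is regular. Pass to finitely presented functors by the Yoneda embedding. The image of $c$ is $\coker a$, and it is a direct summand of the target of $c$. Hence $\coker(cb)\cong\coker(a,b)\oplus\coker c$, where $\coker c$ is projective. So $\coker(cb)$ is projective if and only if $\coker(a,b)$ is.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
Put $\Gamma=\sAus(A)$. The first step is the argument of \cite[Proposition 6.10]{AR91}. Suppose that $\gordim\Gamma^\op<\infty$. Then the injective $\Gamma$-modules have finite projective dimension, and so do all cosyzygies of $\Gamma$. With $d=\findim\Gamma$, which is finite by Theorem~\ref{thmA}, we get
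\[
\Ext^1_\Gamma(\Sigma^{d+1}\Gamma,\Sigma^d\Gamma)\cong\Ext^{d+1}_\Gamma(\Sigma^{d+1}\Gamma,\Gamma)=0 .
\]
Thus $\Sigma^d\Gamma$ is injective and $\gordim\Gamma<\infty$. The converse is symmetric, so the two dimensions agree.

By Lemma~\ref{lem:pd}(2), they are finite if and only if every epimorphism in $\mod A$ with injective source is regular in $\Dsg(A)$. Assume that this holds. It remains to show that all morphisms of $\Dsg(A)$ with injective source are regular. From now on, regularity is meant in $\Dsg(A)$.

Let $Y\in D^b(\mod A)$ have no cohomology in degrees below $-n$. Brutal truncation of a projective resolution gives a morphism $Y\to M[n]$, with $M$ a module, that is invertible in $\Dsg(A)$. Every morphism of $\Dsg(A)$ is a morphism of $D^b(\mod A)$ followed by an isomorphism. It therefore suffices to prove, for all $n\ge0$:
\begin{center}
$(*_n)$\quad every $g\colon I\to M[n]$ in $D^b(\mod A)$, with $I$ injective, is regular.
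\end{center}

Let $n\ge1$. Choose an exact sequence $0\to M\to I'\xrightarrow{\pi}M'\to0$ with $I'$ injective, and let $\delta\colon M'\to M[1]$ be its connecting morphism. As $\Ext^n_A(I,I')=0$, we can write $g=\delta[n-1]\,g'$ with $g'\colon I\to M'[n-1]$. The morphism $\pi$ is regular by assumption. By Lemma~\ref{lem:cone}, $g$ is regular if and only if $(\pi[n-1],g')$ is.

For $n=1$ the latter is an epimorphism with injective source, which proves $(*_1)$. Composing with $M\to(\Omega M)[1]$, which is invertible in $\Dsg(A)$, we deduce $(*_0)$.

For $n\ge2$ the morphism $g'$ is regular by induction. Complete it to a triangle
\[
I[1-n]\to M'\xrightarrow{c}Y\to I[2-n].
\]
By Lemma~\ref{lem:cone} again, it suffices to show that $c\pi\colon I'\to Y$ is regular. The complex $Y$ has no cohomology in negative degrees. So there is a morphism from $Y$ to a module that is invertible in $\Dsg(A)$, and $(*_0)$ completes the proof.
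\end{proof}

\subsection{The exact value for Nakayama algebras}

Let $A$ be a Nakayama algebra with $\gldim A=\infty$, and put $\Gamma=\sAus(A)$. The periodic sets $\gamma^m(\Z)$ form a decreasing chain, so they stabilize at a set $\cZ$. Let $h\ge0$ be minimal with $\gamma^h(\Z)=\cZ$. The restriction of $\gamma$ to $\cZ$ is an order-preserving bijection. It moves each element $w$ places to the right, where $w$ is the number of components of the resolution forest.

Let $\sF\subseteq\smod A$ consist of the direct sums of modules $[x,y)$ with $x,y\in\cZ$. This is the category used by Shen \cite{Shen} to describe $\Dsg(A)$; see \cite{Xing} for higher Nakayama algebras. By \eqref{eq:syz}, $\Omega^{2h}$ maps $\smod A$ into $\sF$. If $w=1$, then $\sF=0$ and $\gldim A<\infty$. Hence $w\ge2$.

\begin{lemma}\label{lem:upper}
The functor $\Omega\colon\sF\to\sF$ is fully faithful. Consequently $\findim A\le2h$ and $\findim\Gamma\le6h$.
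\end{lemma}

\begin{proof}
For elements of $\cZ$, the conditions $x\le a<y\le b<\gamma x$ and $y\le b<\gamma x\le\gamma a<\gamma y$ are equivalent. So $\Omega$ maps the bases of Lemma~\ref{lem:basis} bijectively to bases. It follows that $\Omega$ reflects zero objects and regular morphisms of $\sF$. The first fact gives $\findim A\le2h$. If $F$ has finite projective dimension, then the second shows that $d_{6h+1}=\pm\Omega^{2h}g$ is regular, and Lemma~\ref{lem:pd} applies.
\end{proof}

The value of $\findim A$ is known, see \cite{Ri} and \cite[Section 3.4]{GHJMRS}. We recover it in the next proof because the same modules are needed for $\Gamma$.

\begin{proof}[Proof of Theorem~\ref{thmC}]
If $h=0$, both finitistic dimensions vanish by Lemma~\ref{lem:upper}. Assume $h\ge1$, so that $U=\gamma^{h-1}(\Z)\setminus\cZ$ is nonempty. For $u\in U$, let $u^-<u<u^+$ be its neighbours in $\cZ$. Since $\gamma u\in\cZ$, monotonicity gives $\gamma u\in\{\gamma u^-,\gamma u^+\}$. Given $u\in U$, choose $z$ with $\gamma^{h-1}z=u$, and let $z^\pm\in\cZ$ satisfy $\gamma^{h-1}z^\pm=u^\pm$. Then $z^-<z<z^+$, and $z^-,z^+$ are consecutive in $\cZ$.

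\smallskip
\emph{Case 1: $\gamma u=\gamma u^+$ for some $u\in U$.} Let $x\in\cZ$ satisfy $\gamma x=z^+$. Then $x<z^-$, since $w\ge2$. Let $F$ come from
\[
0\to L=[z^-,z)\to M=[x,z)\to N=[x,z^-)\to0 .
\]
By \eqref{eq:syz}, $\Omega^{2h-1}M=[u,u^+)$ is nonzero in $\smod A$, while $\Omega^{2h}M=[u^+,\gamma u^+)$ is zero there. Hence $\pdim M=2h$ and $\findim A=2h$.

Moreover $d_{6h+1}=0$, so $\pdim F\le6h$, and the morphism
\[
d_{6h}\colon\Omega^{2h}N=[u^+,\gamma u^-)\longrightarrow\Omega^{2h-1}L=[u,\gamma u^-)
\]
induces a monomorphism of representable functors. Its source is nonzero in $\smod A$ because $w\ge2$. So $d_{6h}$ is a nonzero morphism between indecomposable modules of different lengths, and it is not regular. Thus $\pdim F=6h$, and $\findim\Gamma=6h=3\findim A$.

\smallskip
\emph{Case 2: $\gamma u=\gamma u^-$ for all $u\in U$.} Put $s^-=s$ for $s\in\cZ$. Any object $Y$ in the image of $\Omega^{2h-1}$ is a direct sum of modules $[s,t)$ with $s\in U\cup\cZ$ and $t\in\cZ$. The inclusions $[s,t)\to[s^-,t)$ define a morphism $\iota\colon Y\to Y^-$ with $Y^-\in\sF$. Since $\gamma s=\gamma s^-$, the morphism $\Omega\iota$ is invertible, and $\sHom_A(-,\iota)$ is injective by Lemma~\ref{lem:basis}.

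If $Y$ has finite projective dimension, then $Y^-=0$ by Lemma~\ref{lem:upper}, and so $Y=0$ in $\smod A$. Hence $\findim A\le2h-1$. Next let $F$ have finite projective dimension, and put $d=d_{6h}\colon\Omega^{2h}N\to Y=\Omega^{2h-1}L$. The morphism $\iota d$ lies in $\sF$ and becomes regular under a power of $\Omega$. It is therefore regular, say $\iota d=\iota d\,d'\iota d$. Cancelling $\iota$ on the left shows that $d$ is regular. Hence $\findim\Gamma\le6h-1$.

For the lower bounds, fix $u\in U$, put $y=z^-$, and let $x$ be the predecessor of $y$ in $\cZ$. Then $z<\gamma x$, and there is an exact sequence
\begin{equation}\label{eq:p}
0\to[y,z)\to[x,z)\xrightarrow{p}[x,y)\to0 .
\end{equation}
In $\smod A$ we have $\Omega^{2h-2}[y,z)=[u^-,u)\ne0$ and $\Omega^{2h-1}[y,z)=[u,\gamma u)=0$. Hence $\findim A=2h-1$. By the exactness of the resolution \eqref{eq:res}, the morphism $\Omega^{2h}p$ is invertible. Its target $[\gamma^hx,\gamma^hy)$ is nonzero because $w\ge2$. So
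\[
\Omega^{2h-1}p\colon[u,\gamma^hx)\to[u^-,\gamma^hx)
\]
is nonzero and not invertible, and hence not regular. The module coming from \eqref{eq:p} therefore has projective dimension $6h-2$.

Suppose $w\ge3$, and let $x'$ be the predecessor of $x$ in $\cZ$. Then $z<\gamma x'$. Let $F$ come from
\[
0\to[x,z)\to[x,y)\oplus[x',z)\to[x',y)\to0,
\]
whose first map has components $p$ and the inclusion. The morphism $d_{6h+2}$ is a split monomorphism because $\Omega^{2h}p$ is invertible. So $\pdim F<\infty$. On the other hand,
\[
d_{6h-1}\colon[u,\gamma^hx)\to[u^-,\gamma^hx)\oplus[u,\gamma^hx')
\]
is nonzero. It is not a split monomorphism, since neither summand of the target has the length of the source. Thus it is not regular, and $\findim\Gamma=6h-1=3\findim A+2$.

Finally suppose $w=2$. By Lemma~\ref{lem:basis}, the nonzero morphisms between indecomposable objects of $\sF$ are invertible. So all morphisms of $\sF$ are regular, and $\gldim\Gamma<\infty$. The global dimension is then attained on an indecomposable injective $\Gamma$-module. Such a module comes from a sequence $0\to[b,c)\to[a,c)\to[a,b)\to0$. Put $s=\gamma^{h-1}c$. Up to sign,
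\[
d_{6h-1}\colon[s,\gamma^hb)\to[s,\gamma^ha)
\]
is zero or the basis element $\varphi_0$. If it is nonzero, then $\gamma^ha$ and $\gamma^hb$ lie strictly between $s^-$ and $\gamma s=\gamma s^-$. Only one element of $\cZ$ does so, and hence $\varphi_0$ is the identity. In either case $d_{6h-1}$ is regular. Therefore $\findim\Gamma=6h-2=3\findim A+1$.
\end{proof}

\section{Further questions and examples}\label{sec:examples}

We show that the finiteness in Theorem~\ref{thmA} cannot be strengthened to a bound like \eqref{eq:old}, nor to left-right symmetry. Along a linearly oriented part of a quiver we keep the notation $[x,y)$.

Both examples use the following observation. Let $M\to N$ be a surjection between modules with simple top, where $M$ is not projective and $N$ is shorter than $M$. It does not factor through the projective cover of $N$, since $M$ would then map onto that cover. So it is nonzero and not invertible in $\smod A$, and hence \emph{not regular}.

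\begin{example}\label{ex:findim}
For every $m\ge0$ there is a representation-finite algebra $A$ with
\[
\findim A=\findim A^\op=0,\qquad6m+1\le\fingordim\sAus(A)=\gldim\sAus(A)<\infty .
\]
Start with the quiver $0\to1\to\dots\to n$, where $n=3m+2$, modulo the paths of length three. For each $i$, add vertices $a_i$ and $b_i$, arrows $a_i\to i\to b_i$, and a loop at each of $a_i$ and $b_i$. Set to zero all paths of length two that involve a new arrow. The result is a string algebra $A$. A string consists of at most one old path, extended at each end by at most two new arrows. So $A$ is representation-finite \cite{BR}.

The new arrows are killed by the radical on both sides, and every vertex is the source of one and the target of one. Hence no radical map between nonzero projective modules is injective, on either side. This gives $\findim A=\findim A^\op=0$.

Every syzygy is the direct sum of a module supported on the old vertices and a semisimple module supported on the new ones. Morphisms respect this decomposition, and morphisms between semisimple modules are regular. If a module is supported on the old vertices $\ge i$, then the first summand of its syzygy is supported on the old vertices $\ge i+1$. It follows that $\Omega^{n+2}g$ is regular for every morphism $g$. So $\gldim\sAus(A)$ is finite by Lemma~\ref{lem:pd}, and it equals $\fingordim\sAus(A)$.

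Now let $g$ be the surjection $[0,2)\to[0,1)$. Then $\Omega^{2m}g$ has the surjection $[3m,3m+2)\to[3m,3m+1)$ as a direct summand. So $d_{6m+1}$ is not regular, and $\gldim\sAus(A)\ge6m+1$.
\end{example}

\begin{example}\label{ex:asym}
For every $m\ge0$ there is a representation-finite algebra $A$ such that $\Gamma=\sAus(A)$ satisfies
\[
\fingordim\Gamma\le\findim\Gamma^\op\le3,\qquad6m+5\le\fingordim\Gamma^\op\le\findim\Gamma .
\]
Take the cycle $\mathsf a\to\mathsf b\to\mathsf c\to\mathsf a$ with the tail $\mathsf a\to1\to2\to\dots\to n$, where $n=3m+3$. Let $A$ be its path algebra modulo the paths of length three.

\emph{Finite type.} The modules $P_{\mathsf b},P_1,\dots,P_{n-2}$ are projective-injective, so factoring out their socles removes only these indecomposable modules. The vertices $\mathsf c,2,\dots,n-1$ then become nodes, and splitting nodes does not change the representation type \cite{MV}. What remains are copies of $\mathbb A_2$ and the one-point extension of
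\[
\mathsf c\leftarrow\mathsf b\leftarrow\mathsf a\to1\to2
\]
by the indecomposable module $T$ with support $\{\mathsf b,\mathsf a,1\}$. The only indecomposable modules receiving a nonzero map from $T$ are its four nonzero quotients. The corresponding Hom-spaces are one-dimensional and form a poset of width two. So the extension is representation-finite; see \cite[Chapter 2]{Ri84}.

\emph{The upper bound.} All indecomposable projective $A^\op$-modules are uniserial of length three. Their radicals are projective over $A^\op/\rad^2A^\op$, and a submodule of a projective module over that algebra is the sum of a projective and a semisimple one. So syzygies lie in the subcategory $\mathcal U\subseteq\smod A^\op$ of direct sums of uniserial modules of length one or two.

The radical of $\mathcal U$ is spanned by the projections of the length two modules onto their tops and the inclusions of their socles. Indeed, an inclusion composed after a projection factors through a projective module. The functor $\Omega$ turns projections into inclusions and conversely. The projections are nonzero in $\mathcal U$ by the observation above, and hence so are the inclusions. All Hom-spaces between indecomposable objects have dimension at most one, so $\Omega$ is faithful on $\mathcal U$ and preserves its radical. It therefore reflects regular morphisms of $\mathcal U$. By Lemma~\ref{lem:pd}, applied to $d_4=\pm\Omega g$, we get $\findim\Gamma^\op\le3$.

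Since $A$ is not self-injective, some nonzero projective $\Gamma$-module has finite injective dimension \cite[Section 5]{GHJMRS}. Hence $\fingordim\Gamma\le\findim\Gamma^\op$.

\emph{The lower bound.} The injective module $I_{\mathsf b}$ is uniserial with composition factors $S_{\mathsf c},S_{\mathsf a},S_{\mathsf b}$. Let $L$ be its radical. The injective $\Gamma$-module $F=\Ext^1_A(-,L)$ comes from the sequence with $d_2\colon L\hookrightarrow I_{\mathsf b}$. The morphism $\Omega d_2$ is
\[
S_{\mathsf c}\oplus[1,3)\to[1,2),
\]
and it is zero on the first summand and surjective on the second. Modules supported on the tail have finite projective dimension, so $d_j$ is regular for some $j$ and $\pdim F<\infty$. But $d_{6m+5}$ has the surjection $[3m+1,3m+3)\to[3m+1,3m+2)$ as a direct summand, and so it is not regular. Hence $6m+5\le\pdim F<\infty$.
\end{example}

The generator in Theorem~\ref{thmA} need not be a cogenerator. It is one when $A$ is self-injective, because then $\sAus(A)$ is self-injective too. In that case $\sAus(A)$ has representation dimension at most three. We have not been able to settle the general case.

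\begin{question}
Does $\sAus(A)$ have representation dimension at most three for every representation-finite algebra $A$?
\end{question}

\begin{thebibliography}{99}

\bibitem{Aus} M. Auslander, \emph{Representation dimension of Artin algebras}, Queen Mary College Mathematics Notes, 1971.

\bibitem{AR74} M. Auslander and I. Reiten, \emph{Stable equivalence of dualizing $R$-varieties}, Adv. Math. 12 (1974), 306--366.

\bibitem{AR91} M. Auslander and I. Reiten, \emph{Applications of contravariantly finite subcategories}, Adv. Math. 86 (1991), 111--152.

\bibitem{ARS} M. Auslander, I. Reiten and S. O. Smal{\o}, \emph{Representation theory of Artin algebras}, Cambridge University Press, 1995.

\bibitem{BR} M. C. R. Butler and C. M. Ringel, \emph{Auslander--Reiten sequences with few middle terms and applications to string algebras}, Comm. Algebra 15 (1987), 145--179.

\bibitem{Con} T. Conde, \emph{The quasihereditary structure of the Auslander--Dlab--Ringel algebra}, J. Algebra 460 (2016), 181--202.

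\bibitem{DR} V. Dlab and C. M. Ringel, \emph{Every semiprimary ring is the endomorphism ring of a projective module over a quasihereditary ring}, Proc. Amer. Math. Soc. 107 (1989), 1--5.

\bibitem{GLS} C. Geiss, B. Leclerc and J. Schr\"oer, \emph{Rigid modules over preprojective algebras}, Invent. Math. 165 (2006), 589--632.

\bibitem{GHJMRS} O. Giatagantzidis, C. Hartung, N. Jain, R. Marczinzik, M. Rubey and S. Schmitz, \emph{Gorenstein dimensions for stable Auslander algebras of Nakayama algebras}, arXiv:2611.14057.

\bibitem{IT84} K. Igusa and G. Todorov, \emph{Radical layers of representable functors}, J. Algebra 89 (1984), 105--147.

\bibitem{IT05} K. Igusa and G. Todorov, \emph{On the finitistic global dimension conjecture for Artin algebras}, Fields Inst. Commun. 45 (2005), 201--204.

\bibitem{Iy} O. Iyama, \emph{$\tau$-categories I: Ladders}, Algebr. Represent. Theory 8 (2005), 297--321.

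\bibitem{JK} G. Jasso and J. K\"ulshammer, \emph{Higher Nakayama algebras I: Construction}, Adv. Math. 351 (2019), 1139--1200.

\bibitem{KV} B. Keller and D. Vossieck, \emph{Sous les cat\'egories d\'eriv\'ees}, C. R. Acad. Sci. Paris 305 (1987), 225--228.

\bibitem{Li} W. Li, \emph{On a proof of the Gorenstein Symmetry Conjecture}, arXiv:2607.28011.

\bibitem{MV} R. Mart\'inez-Villa, \emph{Algebras stably equivalent to $l$-hereditary}, Lecture Notes in Math. 832, Springer, 1980, 396--431.

\bibitem{MT} H. Matsui and R. Takahashi, \emph{Singularity categories and singular equivalences for resolving subcategories}, arXiv:1412.8061.

\bibitem{OAI} OpenAI, \emph{An algebra of infinite little finitistic dimension}, preprint, 2026, \url{github.com/openai/math}.

\bibitem{Ri84} C. M. Ringel, \emph{Tame algebras and integral quadratic forms}, Lecture Notes in Math. 1099, Springer, 1984.

\bibitem{Ri} C. M. Ringel, \emph{The finitistic dimension of a Nakayama algebra}, arXiv:2008.10044.

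\bibitem{Shaul} L. Shaul, \emph{Gorenstein symmetry can fail for noetherian rings}, arXiv:2611.32871.

\bibitem{Shen} D. Shen, \emph{The singularity category of a Nakayama algebra}, J. Algebra 429 (2015), 1--18.

\bibitem{Wei} J. Wei, \emph{Finitistic and representation dimensions}, arXiv:0803.3364.

\bibitem{Xing} W. Xing, \emph{Singularity categories of higher Nakayama algebras}, arXiv:2306.07006.

\bibitem{Za} A. Zaks, \emph{Injective dimension of semi-primary rings}, J. Algebra 13 (1969), 73--86.

\end{thebibliography}

\end{document}
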